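\documentclass[12pt]{amsart}
\usepackage{mathtools,amssymb,hyperref}

\newcommand{\auth}[1]{{\normalfont\scshape #1}}
\newcommand{\rr}{\mathbb R}
\newcommand{\sph}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\langle t\rangle}
\newcommand{\cc}{\mathcal C}
\newcommand{\ee}{\mathcal E}
\newcommand{\mm}{\mathcal M}
\newcommand{\nn}{\mathcal N}
\newcommand{\mh}{\mu_{\rm h}}
\newcommand{\mf}{\mu_{\rm f}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\title[Exact Lifespan of Confined Weak Solutions]{Exact Lifespan Asymptotics for Confined Weak Solutions of the Three-Dimensional Compressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

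\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic lifespan of bounded weak solutions of the three-dimensional isentropic compressible Euler equations whose disturbance stays behind the classical wave front. When confinement is required in a moving half-space, as in a recent theorem of Sideris, we prove an upper bound for data of any size, assuming only that one half-space integral of the data is positive. For small data we show that both this condition and the constant in the exponent are optimal. We also find the exact asymptotics when confinement is required in all of space.
\end{abstract}

\section{Introduction}

This paper determines how long a weak solution of the compressible Euler equations can respect the classical speed of propagation. The equations for the density $\rho>0$ and the velocity $u\in\rr^3$ are
\begin{equation}\label{euler}
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
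&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla(\rho^\gamma/\gamma)=0,\qquad\gamma>1.
\end{aligned}
\end{equation}
The background state $(1,0)$ has unit sound speed, so a classical disturbance starting in the unit ball remains in $|x|\le1+t$.

\auth{Sideris} \cite{S85} used half-space moments to prove that compressive classical solutions break down. For irrotational data of size $\eps$, \auth{John} \cite{John} and \auth{H\"ormander} \cite{Hor} obtained an explicit lower bound for $\liminf\eps\log T$, where $T$ is the classical lifespan. \auth{Klainerman}, \auth{Wang}, \auth{Yang}, and \auth{Yu} \cite{KWYY} recently proved that this bound is the limit for all such data.

Less is known for weak solutions. \auth{Ginsberg} and \auth{Rodnianski} \cite{GR} constructed global irrotational shocks that run ahead of the classical front. \auth{Sideris} \cite{S26} considered arbitrary bounded weak solutions that stay behind the front within a moving half-space. He bounded their lifespan, by $\exp(C/\eps)$ for small data, provided that a second moment of the data is positive and decreasing on an interval reaching the front. His theorem is our starting point.

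We give the optimal form of that theorem. Theorem~\ref{thm1} needs only the positivity of one unweighted half-space integral, and it lowers the exponent by a factor of more than $200$. Theorem~\ref{thm2} shows that the new exponent is asymptotically attained for every small bounded profile that vanishes faster than linearly at the front. In particular, the new sign condition is necessary for a bound of the form $\exp(C/\eps)$. Theorem~\ref{thm3} gives the exact asymptotics for solutions confined in all directions.

The upper bounds use the planar averages of \cite{S85,S26}. In place of an iteration, we integrate a Hamilton--Jacobi inequality along optimal curves, as in the Hopf--Lax formula. For the lower bounds we construct subsolutions varying on the slow time $\eps\log t$ of \cite{John,Hor}. These yield solutions by the convex integration of \auth{De Lellis} and \auth{Sz\'ekelyhidi} \cite{DS}, in the form given by \auth{Chen}, \auth{Vasseur}, and \auth{Yu} \cite{CVY}. The duality between subsolutions and test functions in Theorem~\ref{thm3} is in the spirit of \auth{Brenier} \cite{Bre}.

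As in \cite[Theorem 1]{S26}, no entropy condition is imposed. Our upper bounds apply to entropy-admissible solutions, but we do not claim that they are attained in that smaller class.

\section{Notation and Definitions}

We write $\tb=1+t$, $r=|x|$, $\hat x=x/r$, $\Box=\partial_t^2-\Delta$, and
\[
\sigma=1+t-r,\qquad \cc=\{(t,x):t>0,\ \sigma>0\}.
\]
Let $U=(\eta,m)=(\rho-1,\rho u)$ and $\Phi(\eta)=\gamma^{-1}(1+\eta)^\gamma-\gamma^{-1}-\eta\ge0$. Then \eqref{euler} is the linear system
\begin{equation}\label{lin}
\partial_t\eta+\nabla\cdot m=0,\qquad \partial_tm+\nabla\eta+\nabla\cdot S=0,
\end{equation}
with the stress $S$ given by
\[
\mm(U)=\frac{m\otimes m}{1+\eta}+\Phi(\eta)I\ge0.
\]
We shall also use \eqref{lin} with other symmetric matrix fields $S$.

\begin{definition}
A \emph{weak solution} on $[0,T)$ with data $(\rho_0,u_0)\in L^\infty$ is a pair $(\rho,u)\in L^\infty([0,T)\times\rr^3)$, with $\rho>0$ a.e., that satisfies \eqref{euler} and the initial condition in the sense of distributions.

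Fix $\omega\in\sph$ and $0\le k_0<1$, and set $K=1-k_0$. The solution is \emph{confined in the half-space} if
\[
U=0\quad\text{a.e. on }\{\omega\cdot x\ge k_0+t,\ |x|>1+t\}.
\]
It is \emph{fully confined} if $U=0$ a.e.\ on $\{|x|>1+t\}$.
\end{definition}

Confinement in the half-space is the hypothesis of \cite[Theorem 1]{S26}. Either property passes to the data by the weak formulation.

The \emph{plane at depth $z$} is $\{\omega\cdot x=1+t-z\}$. The integrals of $\eta$, $\omega\cdot m$, and $\omega\cdot S\omega$ over it are denoted by $\bar\eta$, $\bar m$, and $\bar S$. We set
\[
Q(t,\omega,z)=\int_{-\infty}^z(\bar\eta+\bar m)\,dz',\qquad D(t,\omega,z)=\int_{-\infty}^z\bar\eta\,dz',
\]
and omit $\omega$ when it is fixed. The initial value of $Q$ is
\[
Q_0(\omega,z)=\int_{\{\omega\cdot x>1-z\}}(\rho_0-1+\rho_0\,\omega\cdot u_0)\,dx.
\]

Small data will have the form
\begin{equation}\label{data}
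(\rho_0,\rho_0u_0)=(1+\eps f,\eps g),\qquad (f,g)=0\ \text{ for }|x|\ge1,
\end{equation}
and we then write $Q_0=\eps q$. Let $T^{\rm h}_\eps$ be the supremum of all $T$ for which some weak solution on $[0,T)$ with these data is confined in the half-space. Define $T^{\rm f}_\eps$ in the same way for full confinement.

Finally, let $\mathcal S$ be the set of smooth positive semidefinite matrix fields with compact support in $\cc$, and put
\[
q_\Sigma(\omega,z)=\int_0^\infty\bar\Sigma(t,\omega,z)\,dt\quad(\Sigma\in\mathcal S),\qquad
c_\gamma=\frac{16\pi}{9(\gamma+1)}.
\]

\section{Main Results}

\begin{theorem}[Lifespan bound for data of any size]\label{thm1}
Let $(\rho,u)$ be a weak solution on $[0,T)$ that is confined in the half-space, and set
\[
\mu=\sup_{0<z\le K}\frac{Q_0(\omega,z)}{z^3}.
\]
Then $\mu<\infty$. If $\mu>0$, then
\begin{equation}\label{bound}
T\le C(\gamma)\,(1+\mu^{-2})\exp(c_\gamma/\mu).
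\end{equation}
\end{theorem}

\begin{theorem}[Exact lifespan under confinement in a half-space]\label{thm2}
Suppose that $(f,g)\in L^\infty$ in \eqref{data}, and that $|f|+|g|=o(1-|x|)$ uniformly as $|x|\uparrow1$. Then
\[
\lim_{\eps\downarrow0}\eps\log T^{\rm h}_\eps=\frac{c_\gamma}{\mh},\qquad
\mh=\sup_{0<z\le K}\frac{q(\omega,z)}{z^3}.
\]
\end{theorem}

\begin{theorem}[Exact lifespan under full confinement]\label{thm3}
Suppose that $(f,g)\in C^1(\rr^3)$ in \eqref{data}. Then
\[
\lim_{\eps\downarrow0}\eps\log T^{\rm f}_\eps=\frac34\,\frac{c_\gamma}{\mf},\qquad
\mf=\inf_{\Sigma\in\mathcal S}\ \sup_{\omega\in\sph,\ z>0}\frac{\partial_z(q+q_\Sigma)(\omega,z)}{3z^2}.
\]
\end{theorem}

\begin{remark}
Both $\mh$ and $\mf$ are finite and nonnegative, and the value $0$ means that the limit is $+\infty$. Thus $T^{\rm h}_\eps\le\exp(C/\eps)$ holds for some $C$ and all small $\eps$ if and only if $q(\omega,z)>0$ for some $z\le K$.
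\end{remark}

\begin{remark}
Integrating in $z$ and using $q_\Sigma\ge0$ gives the first of the bounds
\[
\sup_{\omega,z}\frac{q}{z^3}\le\mf\le\sup_{\omega,z}\frac{\partial_zq}{3z^2}.
\]
The second is the choice $\Sigma=0$.
\end{remark}

\section{Earlier Bounds and Front Regularity}

The moment used in \cite{S26} satisfies
\[
w_0(k)=\int_0^{1-k}(1-k-z)\,Q_0(z)\,dz\le\frac{\mu(1-k)^5}{20}.
\]
Hence $w_0(k)>0$ for a single $k$ already gives $\mu>0$. For every $k$, the exponent in \cite[Theorem 1]{S26} is at least
\[
\frac4{\gamma-1}\,\frac{(1-k_0)^6}{(k-k_0)w_0(k)}\ge\frac{80\cdot6^6}{5^5(\gamma-1)\mu}>\frac{200\,c_\gamma}{\mu}.
\]

Theorem~3 of \cite{S26} describes the penetration of an entropy-admissible solution beyond the front. Its proof uses $w_0$ only to bound the time at which full confinement ends. Its conclusions therefore hold under the weaker hypothesis $\mu>0$, with $T_0$ replaced by the right side of \eqref{bound}. If $\mu=\infty$, penetration is immediate.

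For data that vanish faster than linearly at the front, the bound of \cite{S26} degenerates as $k_0\uparrow1$. For such data $\mh\to0$ as $k_0\uparrow1$, so by Theorem~\ref{thm2} this is a property of the half-space problem and not of the method. Theorem~\ref{thm2} does not cover profiles that vanish exactly linearly.

In our normalization, the classical limit of \cite{John,Hor,KWYY} is $\frac34c_\gamma/\sup\frac16\partial_z^3q$. It involves the third derivative of $q$, whereas the weak limits involve at most the first.

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

In this section constants depend only on $\gamma$. We assume confinement in the half-space and take $z\le K$. For a fully confined solution, the first two subsections hold for every $\omega$ and every $z$.

\subsection*{Planar integrals}
The plane at depth $z$ meets the cone in a disc of area at most $2\pi\tb z_+$. Test \eqref{lin} with functions of $(t,z)$, multiplied by a transverse cutoff equal to one on these discs. This gives
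\[
\bar\eta_t+(\bar\eta-\bar m)_z=0,\qquad \bar m_t+(\bar m-\bar\eta-\bar S)_z=0.
\]
Consequently $Q$ and $D$ have locally Lipschitz representatives that vanish for $z\le0$, with $Q(0,\cdot)=Q_0$ and
\begin{equation}\label{QD}
Q_t=\bar S,\qquad Q_z=\bar\eta+\bar m,\qquad D_t=\bar m-\bar\eta,\qquad D_z=\bar\eta.
\end{equation}
These identities hold for any bounded solution of \eqref{lin} with the same support property. For a weak solution $\bar S\ge0$, so $Q$ is nondecreasing in $t$.

Let $\Phi^*(a)=\sup_{\eta>-1}(a\eta-\Phi(\eta))$ and $H(a,b)=b^2/4+\Phi^*(a+b^2/4)\ge0$. Since $b\,\omega\cdot m-(\omega\cdot m)^2/\rho\le(1+\eta)b^2/4$, we have
\begin{equation}\label{young}
\omega\cdot\mm(U)\omega\ge a\eta+b\,\omega\cdot m-H(a,b),\qquad a,b\in\rr.
\end{equation}
Since $\Phi''(0)=\gamma-1$, for bounded $(a,b)$,
\begin{equation}\label{Hexp}
H(a,b)=\frac{a^2}{2(\gamma-1)}+\frac{b^2}4+O(|a|^3+|b|^3).
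\end{equation}
In particular,
\begin{equation}\label{Hopt}
H(a_0\alpha,b_0\alpha)=\frac{2\alpha^2}{\gamma+1}+O(|\alpha|^3),\qquad
(a_0,b_0)=\frac{2(\gamma-1,2)}{\gamma+1}.
\end{equation}
Integration of \eqref{young} over the disc yields
\begin{equation}\label{youngbar}
\bar S\ge a\bar\eta+b\bar m-2\pi\tb z_+H(a,b).
\end{equation}

\subsection*{An inequality along curves}

\begin{lemma}\label{path}
Let $Z\ge0$ and $\beta$ be Lipschitz functions on $[t_1,t_2]\subset[0,T)$, with $\beta(t_1)=\beta(t_2)=0$, and put $\alpha=-\dot Z$. Then
\begin{multline*}
Q(t_1,Z(t_1))\le Q(t_2,Z(t_2))\\
+\int_{t_1}^{t_2}\big[2\pi\tb Z\,H(\alpha+\beta+\alpha\beta,\alpha-\beta)-\dot\beta D(t,Z)\big]dt.
\end{multline*}
\end{lemma}

\begin{proof}
Along the curve $z=Z(t)-h$, the identities \eqref{QD} give
\[
\frac d{dt}(Q+\beta D)=\bar S-(\alpha+\beta+\alpha\beta)\bar\eta-(\alpha-\beta)\bar m+\dot\beta D.
\]
By Fubini's theorem, this and \eqref{youngbar} hold for a.e.\ $t$, for a.e.\ $h>0$. Integrate and let $h\to0$.
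\end{proof}

Take $\beta=0$ and the segment from $(0,z)$ to $(h,0)$, where $z\le h<T$. We obtain $Q_0(z)\le C(1+h^{-1})z^3$, which proves that $\mu<\infty$.

\begin{lemma}\label{apriori}
Let $2\le t_1\le t\le t_2<T/2$ and $0\le z\le z_0\le t_1/2$. Then
\begin{gather*}
|Q(t,z)|\le Cz^3,\qquad \int_{t_1}^{t_2}\!\!\int_0^{z_0}\bar S\,dz\,dt\le Cz_0^4,\\
\int_{t_1}^{t_2}t^{-2}\sup_{z\le z_0}|D(t,z)|\,dt\le\frac{C(z_0^2+z_0^4)}{t_1}.
\end{gather*}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{path} with $\beta=0$ to the segments from $(t/2,0)$ to $(t,z)$ and from $(t,z)$ to $(2t,0)$. This gives the first bound, and the second follows from $Q_t=\bar S$. The choice $(a,b)=(\pm1/t,0)$ in \eqref{youngbar} gives $|\bar\eta|\le t\bar S+Cz$, and hence the third.
\end{proof}

\subsection*{The optimal curve}
Suppose that $Q_0(z_0)\ge\nu z_0^3$, where $0<z_0\le K$ and $0<\nu\le\nu_0$. Here $\nu_0(\gamma)$ is small. Put $t_1=\nu^{-2}$, $t_2=T/3$, and $\ell=\log(t_2/t_1)$. We claim that
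\begin{equation}\label{claim}
\ell\le c_\gamma/\nu+C.
\end{equation}
This gives \eqref{bound} upon letting $\nu\uparrow\min(\mu,\nu_0)$.

We may assume that $\ell\ge c_\gamma/\nu$. Define
\[
Z(t)=z_0\Big(1-\frac{1-\nu}{\ell}\log\frac t{t_1}\Big)^{2/3},\qquad t_1\le t\le t_2.
\]
Then $Z(t_2)^3=\nu^2z_0^3$ and
\[
Z\alpha^2\le\frac{4z_0^3}{9\ell^2t^2},\qquad 0<\frac\alpha Z\le\frac1{\nu\ell t}\le\frac Ct,\qquad
\dot\alpha=-\frac\alpha t+\frac{\alpha^2}{2Z}.
\]
Let $\beta=\frac{\gamma-3}{\gamma+1}\chi\alpha$, where $\chi$ is piecewise linear, vanishes at $t_1$ and $t_2$, and equals one on $[2t_1,t_2/2]$. Then $|\dot\beta|\le Cz_0t^{-2}$. By Lemma~\ref{apriori},
\[
Q(t_2,Z(t_2))+\int_{t_1}^{t_2}|\dot\beta D|\,dt\le C\nu^2z_0^3.
\]

Where $\chi=1$, the arguments of $H$ in Lemma~\ref{path} are $(a_0,b_0)\alpha+O(\alpha^2)$. There $H\le\frac{2\alpha^2}{\gamma+1}(1+C/t)$ by \eqref{Hexp} and \eqref{Hopt}. On the two end intervals $H\le C\alpha^2$. Therefore
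\[
\int_{t_1}^{t_2}2\pi\tb ZH\,dt\le\frac{4\pi}{\gamma+1}\,\frac{4z_0^3}{9\ell^2}(\ell+C)\le\frac{c_\gamma z_0^3}{\ell}+C\nu^2z_0^3.
\]
Since $Q(t_1,z_0)\ge Q_0(z_0)$, Lemma~\ref{path} gives $\nu\le c_\gamma/\ell+C\nu^2$. This implies \eqref{claim} if $\nu_0$ is small. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec5}

The upper bound follows from Theorem~\ref{thm1} with $\mu=\eps\mh$. For the lower bound, we fix $0<\tau_0<c_\gamma/\mh$ and construct a confined solution with $T=e^{\tau_0/\eps}$ for all small $\eps$. Until the last subsection, constants are independent of $\eps$ and of $t\le T$. The first four subsections hold for any $\tau_0>0$ and will be used again for Theorem~\ref{thm3}.

\subsection*{Subsolutions}
We use the following result \cite[Lemma 3.1]{CVY}. Let $\rho>0$, $m$, and a positive definite matrix field $\mathcal R$ be continuous on a closed cube in $\rr^{1+3}$, and suppose that they solve \eqref{lin} with $S=\mm(U)+\mathcal R$. Then there are bounded fields $\tilde m$ and $\tilde S$, vanishing outside the cube, with $\tilde S$ symmetric and trace-free, such that
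\[
\nabla\cdot\tilde m=0,\qquad \partial_t\tilde m+\nabla\cdot\tilde S=0\qquad\text{in }\rr^{1+3},
\]
and, a.e.\ in the cube,
\begin{equation}\label{ci}
\rho^{-1}(m+\tilde m)\otimes(m+\tilde m)=\rho^{-1}m\otimes m+\mathcal R+\tilde S.
\end{equation}

\begin{lemma}\label{convex}
Let $(U,S)$ be a bounded solution of \eqref{lin} on $[0,T)$ with $\eta\ge-1/2$. Suppose that it vanishes a.e.\ outside an open set $\mathcal O\subset(0,T)\times\rr^3$, that it is continuous in $\mathcal O$, and that $S>\mm(U)$ in $\mathcal O$. Then there is a weak solution of \eqref{euler} with the same data whose disturbance vanishes a.e.\ outside $\mathcal O$.
\end{lemma}

\begin{proof}
Write $\mathcal O$ as a countable union of closed cubes with disjoint interiors. Apply the result above in each cube with $\mathcal R=S-\mm(U)$, and sum the perturbations. The trace of \eqref{ci} bounds $\tilde m$ uniformly, and then \eqref{ci} bounds $\tilde S$. The sum solves the same linear equations in $\rr^{1+3}$ and vanishes for $t<0$, so the data are unchanged. Finally, $S+\tilde S=\mm(\eta,m+\tilde m)$.
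\end{proof}

Write $x=(x_1,y)$. Any two potentials $\zeta_1,\zeta_2$ generate a solution of \eqref{lin} by
\begin{equation}\label{pot}
\begin{gathered}
\eta=\partial_1^2\zeta_1+\Delta_y\zeta_2,\qquad m=-\partial_t(\partial_1\zeta_1,\nabla_y\zeta_2),\\
S=\diag(S_1,S_2,S_2),\qquad S_i=\partial_t^2\zeta_i-\eta.
\end{gathered}
\end{equation}
A single potential $\zeta=\zeta_1=\zeta_2$ gives $U=(\Delta\zeta,-\nabla\zeta_t)$ and $S=(\Box\zeta)I$.

\subsection*{A background stress}
Let $d=(\tb^2-r^2)_+/\tb$. In $\cc$ we have $\sigma\le d\le2\sigma$ and $d\le\tb$. Define the weights
\[
B_1=\frac{d^3}{(t+d)^2\tb},\qquad B_2=\frac{t^2d^2}{(t+d)^2\tb^2}.
\]
Note that $B_1\ge d^3/(4\tb^3)$, and that $B_2\ge d^2/(9\tb^2)$ for $t\ge1$.

\begin{lemma}\label{back}
Let $G=t^2d^3/(t+d)^2$. For small $\eps$, the potential $\zeta=(1+\eps\log\tb)G/\tb$ generates a solution $(U^b,S^b)$ of \eqref{lin} with zero data, supported in $\overline\cc$, such that for $t\le T$,
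\begin{equation}\label{back1}
S^b\ge c(B_1+\eps B_2)I,\qquad |U^b|^2\le CB_2.
\end{equation}
\end{lemma}

\begin{proof}
In $\cc$ we have $d_t=2-d/\tb\ge1$, $d_t^2-|\nabla d|^2=d^2/\tb^2$, and $\Box d=4/\tb+2d/\tb^2$. Hence, for any function $G(t,d)$,
\begin{equation}\label{box}
\Box\frac G{\tb}=\frac{\partial_d^2(d^2G)}{\tb^3}+\frac{G_{tt}+2d_tG_{td}}{\tb}-\frac{2G_t}{\tb^2}.
\end{equation}
For our choice, $d^2G$ is convex in $d$, and
\[
G_t=\frac{2td^4}{(t+d)^3},\qquad G_{tt}=\frac{2d^4(d-2t)}{(t+d)^4},\qquad G_{td}=\frac{2td^3(4t+d)}{(t+d)^4}.
\]
Since $t+d\le2\tb$, it follows that
\[
\Box\frac G\tb\ge\frac{2d^3(d^2-4td+8t^2)}{(t+d)^4\tb}\ge cB_1.
\]
Because $G_t\ge0$ and $G_d\ge G/d$, the terms in which the logarithm is differentiated sum to at least $2\eps B_2-3\eps B_1$. This proves the first bound. The derivatives $\Delta\zeta$ and $\nabla\zeta_t$ are $O(td/((t+d)\tb))$, which gives the second bound and the zero data.
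\end{proof}

\subsection*{The initial layer}
We next replace the data by a smooth acoustic wave lying strictly inside the cone.

\begin{lemma}\label{layer}
Let $(f,g)$ be as in Theorem~\ref{thm2}, $\kappa>0$, and $\Sigma\in\mathcal S$. For all small $t_*>0$ there is a bounded solution $(U^a,S^a)$ of \eqref{lin} with data $(f,g)$, smooth for $t\ne0,t_*$ and supported in $\{\sigma\ge\min(t,t_*)/2\}$, with the following properties.
\begin{enumerate}
\item $S^a\ge-\kappa B_1I$, and $S^a=\Sigma$ for $t>t_*$. On each bounded time interval, $|U^a|^2\le CB_1$.
\item For large $t$, the function $Q$ of this solution is a smooth function $\tilde q(\omega,z)$ independent of $t$. It vanishes for $z\le t_*/2$, the derivative $\tilde q_z$ has compact support, and
\begin{equation}\label{rad}
U^a=\frac{\tilde q_{zz}(\hat x,\sigma)}{4\pi r}(1,\hat x)+O\big((1+r)^{-2}\big).
\end{equation}
\item As $t_*\to0$, $z^{-3}(\tilde q-q-q_\Sigma)\to0$ uniformly. If $(f,g)\in C^1$, then also $z^{-2}\partial_z(\tilde q-q-q_\Sigma)\to0$ uniformly.
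\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\in C_0^\infty(\{|\upsilon|<1/2\})$ be even with $\int\phi=1$, and set
\[
F(t,x,\upsilon)=\phi(\upsilon)f(x-t\upsilon)-\nabla\phi(\upsilon)\cdot g(x-t\upsilon).
\]
Since $F_t+\upsilon\cdot\nabla_xF=0$, the moments
\[
\eta=\int F\,d\upsilon,\qquad m=\int\upsilon F\,d\upsilon,\qquad S=\int\upsilon\otimes\upsilon\,F\,d\upsilon-\eta I
\]
solve \eqref{lin} with data $(f,g)$. They are smooth for $t>0$ and supported in $\{\sigma\ge t/2\}$. They are bounded by $\vartheta(d)d$ for a bounded nondecreasing function $\vartheta$ with $\vartheta(0^+)=0$.

On their support, $B_1\ge d/18$ for $t\le1$. Thus $|S|\le\kappa B_1$ for $d\le d_0$, if $d_0$ is small. Choose $0\le\psi\in C_0^\infty(\{r<1\})$ with $\psi\ge\sup|S|$ on $\{r\le1-d_0/4\}$, and add the solution of \eqref{lin} with zero data and stress $\psi I$. Use the sum for $t\le t_*$. For $t>t_*$, solve \eqref{lin} with stress $\Sigma$. If $t_*$ is small, the support statement and (1) follow from the unit propagation speed of \eqref{lin}.

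By \eqref{QD}, $\tilde q-q-q_\Sigma=\int_0^{t_*}\bar S^a\,dt$. The moments contribute $O(\min(t_*,z)z^2\vartheta(2z))$, because their support meets the plane at depth $z$ only for $t\le2z$. The term $\psi I$ contributes $O(t_*)$, and nothing for small $z$. This proves the first part of (3). For $C^1$ data, the gradients of the moments are bounded by $\vartheta(d)$, after enlarging $\vartheta$. The same argument then gives the second part.

After $\Sigma$ has vanished, $\eta^a$ solves the wave equation with data in $C_0^\infty$. By \auth{Friedlander}'s theorem \cite{Fri}, \cite[Section 6.2]{Hor}, for large $r$ we have $\eta^a=r^{-1}\mathcal F(\hat x,\sigma,1/r)$, where $\mathcal F$ is smooth and compactly supported in $\sigma$. Integrating $m^a_t=-\nabla\eta^a$ gives
\[
U^a=r^{-1}\mathcal F(\hat x,\sigma,0)(1,\hat x)+O(r^{-2}).
\]
For bounded $r$ and large $t$, $\eta^a=0$ and $m^a$ is stationary. Now integrate over the plane at depth $z$ and let $t\to\infty$. We obtain $\tilde q_z=4\pi\int_0^z\mathcal F(\omega,\sigma,0)\,d\sigma$, which proves (2).
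\end{proof}

The square of the error in \eqref{rad} is $O(B_1)$, since $d\ge t_*/2$ on its support.

\subsection*{A criterion for strictness}
Let $\ee(U)=|m|^2+\frac{\gamma-1}2\eta^2$, and fix $\Lambda>1$. Then $\mm(U)\le\Lambda\ee(U)I$ when $|\eta|$ is small. There is a constant $C_\Lambda$ such that
\[
\Lambda\ee(V+V'+V'')\le\Lambda^2\ee(V)+C_\Lambda(|V'|^2+|V''|^2).
\]
Multiplying any solution that satisfies \eqref{back1} by a small constant, we arrange that, for some $\kappa>0$,
\begin{equation}\label{back2}
S^b\ge3\kappa(B_1+\eps B_2)I,\qquad C_\Lambda|U^b|^2\le\kappa B_2.
\end{equation}
We use this $\kappa$ in Lemma~\ref{layer}. Our subsolutions will have the form
\begin{equation}\label{total}
(U,S)=\eps\big[(U^a,S^a)+(U^b,S^b)+(U^c,S^c)\big],
\end{equation}
where $(U^c,S^c)$ solves \eqref{lin} with zero data.

\begin{lemma}\label{close}
Suppose that in a subset of $\cc$ there is a function $V$ such that
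\[
|U^a+U^c-V|^2\le CB_1,\qquad S^c\ge\eps\big(\Lambda^2\ee(V)-CB_1-\kappa B_2\big)I.
\]
Then $S>\Lambda\ee(U)I$ there, for small $\eps$.
\end{lemma}

\begin{proof}
The bounds above give
\[
\eps^{-1}\big(S-\Lambda\ee(U)I\big)\ge\big[(2\kappa-C'\eps)B_1+\eps\kappa B_2\big]I.\qedhere
\]
\end{proof}

Below, $L$ is a smooth nondecreasing function with $L(v)=0$ for $v\le3$ and $L(v)=\log v$ for $v\ge4$.

\subsection*{The profile in the half-space}
The idea is to spread the wave uniformly over each disc, so that no loss occurs in \eqref{youngbar}. This requires a large transverse stress, which does not appear in $\bar S$.

Take $\omega=e_1$. Choose $\mu'>\mh$, $\Lambda>1$, and $K'\in(K,3/2)$ such that
\[
\tau_0<\frac{c_\gamma}{\Lambda^3\mu'},\qquad \sup_{0<z\le K'}\frac{q(z)}{z^3}<\mu'.
\]
In the slab $0\le z\le K'$ we use the coordinates
\[
z=1+t-x_1,\qquad v=1+t+x_1,\qquad \xi=|y|^2/v,\qquad s=z-\xi.
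\]
Here $v$ is comparable to $\tb$, the cone is $\{s>0\}$, and $s$ is comparable to $d$ in the cone. Also $\partial_t=\partial_z+\partial_v$ and $\partial_1=\partial_v-\partial_z$ at fixed $y$.

Given functions $\Xi$ and $Y$ of $(v,z,\xi)$, take
\[
\zeta_1=-\Xi_\xi/v,\qquad\zeta_2=(\Xi_z+Y)/v
\]
in \eqref{pot}. Since $\Delta_y=4v^{-1}\partial_\xi\xi\partial_\xi$, a direct calculation gives
\begin{equation}\label{S12}
S_1=-\frac4v\Xi_{vz\xi}-\frac4{v^2}(\xi Y_\xi)_\xi,\qquad
S_2=S_1+\partial_t^2\,\frac{\Xi_z+\Xi_\xi+Y}{v}.
\end{equation}

We first strengthen the background. The choice $\Xi=\xi s_+^4$, $Y=0$ gives $S_1=0$ and
\[
S_2=\partial_t^2(s^4/v)\ge12s^2/v-Cs^3/v^2\ge s^2/v-CB_1.
\]
Multiply both potentials by a smooth nondecreasing function $\chi(t)$ that vanishes for $t\le1$ and equals one for $t\ge2$. The only new term that is not $O(s^3)$ is $24\chi'\xi s^2s_t/v\ge0$. The resulting solution therefore has $S_1\ge-CB_1$, $S_2\ge\chi s^2/v-CB_1$, and $|U|^2\le CB_2$.

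Adding a small multiple of it to the solution of Lemma~\ref{back} preserves \eqref{back1} in the slab. We may thus assume \eqref{back2} there, and for some $\kappa'>0$,
\begin{equation}\label{back3}
S_2^b\ge3\kappa(B_1+\eps B_2)+\kappa's^2/v,\qquad t\ge2.
\end{equation}

Apply Lemma~\ref{layer} with $\Sigma=0$ and with $t_*$ so small that $\sup_{z\le K'}\tilde q/z^3<\mu'$, where $\tilde q=\tilde q(e_1,z)$. Since $\tilde q$ vanishes near $z=0$, there is $\theta\in(0,1)$ such that
\[
\sup_{0<z\le K'}\frac{\tilde q(z)}{z^{3+\theta}}<\frac{3\mu'}{3+\theta},\qquad (1+\theta/3)K'^{\,\theta}\le\Lambda.
\]
Let $c_*=\Lambda^2(\gamma+1)/8$, and solve
\[
\lambda'=3\Lambda c_*\lambda^2,\qquad\lambda(0)=3\mu'/2\pi.
\]
This solution exists for $\tau<c_\gamma/(\Lambda^3\mu')$, and so on an interval extending beyond $\tau_0$.

For $0<\delta<t_*/2$, let $h$ be smooth, with $h(s)=0$ for $s\le\delta$, $0\le h'\le1$, and $h(s)\ge s-2\delta$. With $M$ to be chosen, define
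\begin{gather*}
\nn_0=\tilde q\,'(s)/2\pi,\qquad \nn_1=z^{1+\theta}h(s),\\
\nn(\tau,z,\xi)=e^{-M\tau}\nn_0+(1-e^{-M\tau})\lambda(\tau)\nn_1.
\end{gather*}
Put $N=-\nn_\xi$ and $J(\tau,z)=\int_0^z\nn(\tau,z',0)\,dz'$, and define $N_i$ and $J_i$ from $\nn_i$ in the same way. Then
\begin{equation}\label{diag}
(\partial_z+\partial_\xi)(\nn-\nn_0)\ge0.
\end{equation}
Moreover, $J_0=\tilde q/2\pi$ and
\[
J_1\ge\frac{z^{3+\theta}}{3+\theta}-C\delta^\theta z^3,\qquad \int_0^\infty N_1^2\,d\xi\le z^{3+2\theta}.
\]
The choices of $\theta$ and $\lambda$ give $c_1>0$ with
\[
\frac{\lambda z^{3+\theta}}{3+\theta}-J_0\ge c_1z^{3+\theta},\qquad
\frac{\lambda'z^{3+\theta}}{3+\theta}\ge c_*\lambda^2z^{3+2\theta}.
\]
Choose $M$, independently of $\delta$, so that $Mc_1z^{3+\theta}\ge c_*\int_0^\infty N_0^2\,d\xi$. We have
\begin{align*}
J_\tau&=Me^{-M\tau}(\lambda J_1-J_0)+(1-e^{-M\tau})\lambda'J_1,\\
N^2&\le e^{-M\tau}N_0^2+(1-e^{-M\tau})\lambda^2N_1^2.
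\end{align*}
It follows that
\[
E(\tau,z):=J_\tau-c_*\int_0^\infty N^2\,d\xi\ge-C\delta^\theta z^3,
\]
with $C$ independent of $\delta$. Also $E=0$ for $z\le\delta$.

Take $0\le\psi\in C_0^\infty((1/4,1/2))$ with $\int\psi=1$, and set
\[
\Theta=c_*N^2+z^{-1}E\,\psi(s/z).
\]
Then $\Theta$ vanishes for $s\le\delta/4$, and
\[
\int_0^\infty\Theta\,d\xi=J_\tau,\qquad \Theta\ge c_*N^2-C\delta^\theta s^2.
\]
We fix $\delta$ so small that $4C\delta^\theta s^2/v^2\le\kappa B_2$ for $t\ge1$.

Let $\Xi(\tau,z,\xi)$ solve $\Xi_{zz}=\nn-\nn_0$, with $\Xi=0$ for $s\le\delta$. Since $\Xi_{\tau z}(\tau,z,0)=J_\tau$, the right side of the equation
\[
(\xi\,\partial_\xi Y_0)_\xi=-\Xi_{\tau z\xi}-\Theta
\]
has zero integral over $\xi>0$. The equation therefore has a solution $Y_0$ that is smooth up to $\xi=0$ and vanishes for $s\le\delta/4$.

Now substitute $\tau=\eps L(v)$, put $Y=\eps vL'(v)Y_0$, and let $(U^c,S^c)$ be generated by $\Xi$ and $Y$. This solution vanishes for $t\le1/2$ and for $s\le\delta/4$.

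A derivative in $v$ at fixed $y$ gains a factor $v^{-1}$, and a derivative in $y$ gains $v^{-1/2}$. Furthermore, $\Xi$ and its derivatives in $(z,\xi)$ are $O(\tau)$, and $\tau/v=O(\eps)$. Hence \eqref{pot}, \eqref{S12}, and \eqref{diag} give
\[
S_1^c=\frac{4\eps L'(v)}v\,\Theta,\qquad S_2^c\ge-\frac{C\eps s^2}v,\qquad
U^c=\frac{N-N_0}v(1,e_1)+O(v^{-3/2}).
\]

On a bounded time interval, Lemma~\ref{close} applies with $V=0$. For large $t$ we have, in the part of the cone lying in the slab,
\[
\hat x=e_1+O(v^{-1/2}),\qquad\sigma=s+O(v^{-1}),\qquad r=v/2+O(1).
\]
By \eqref{rad}, $|U^a+U^c-V|^2\le CB_1$ with $V=v^{-1}N(1,e_1)$. Since $\Lambda^2\ee(V)=4c_*N^2/v^2$,
\[
S_1^c\ge\eps\big(\Lambda^2\ee(V)-\kappa B_2\big),\qquad S_2^c+\kappa's^2/v\ge\eps\Lambda^2\ee(V)
\]
for small $\eps$. We count the last term of \eqref{back3} as part of $S_2^c$, and Lemma~\ref{close} applies again. Thus \eqref{total} satisfies $S>\Lambda\ee(U)I$ in $\cc\cap\{z\le K'\}$.

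\subsection*{Extension behind the half-space}
Choose $K_1\in(K,K')$. Multiply the potentials built in the slab by a smooth function of $z$ that equals one for $z\le K_1$ and zero for $z\ge K'$. Then $(U,S)$ is a bounded solution of \eqref{lin} on $[0,T]\times\rr^3$ with the data \eqref{data}. It is supported in $\overline\cc$ and has $\eta=O(\eps)$. The matrix $A=S-\Lambda\ee(U)I$ is positive definite in $\cc\cap\{z\le K_1\}$.

We repair positivity elsewhere by adding two solutions supported in $\{z\ge K\}$. From now on $\eps$ is fixed, and constants may depend on it.

First let $\Psi=t^2\varpi_+^3$, where
\[
\varpi=(t+2)^2-(x_1+1+K)^2-|y|^2=(z-K)(v+2+K)-|y|^2.
\]
Where $\varpi>0$ and $0\le t\le T$,
\begin{gather*}
\Box\Psi\ge2\varpi^3+48t^2\varpi^2,\qquad \Psi_{tt}\ge2\varpi^3+96t^2\varpi,\\
|\Delta\Psi|\le Ct^2\varpi,\qquad|\nabla\Psi_t|\le Ct\varpi.
\end{gather*}
Let $(U^o,S^o)$ be generated by $\zeta_1=\delta_1\Psi(t,x_1,y/R)$ and $\zeta_2=R^2\zeta_1$. Evaluating $\Psi$, its derivatives, and $\varpi$ at $(t,x_1,y/R)$ from now on, we have
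\begin{gather*}
\eta^o=\delta_1\Delta\Psi,\qquad m^o=-\delta_1(\Psi_{t1},R\nabla_y\Psi_t),\\
S_1^o=\delta_1\Box\Psi,\qquad S_2^o=\delta_1(R^2\Psi_{tt}-\Delta\Psi).
\end{gather*}
This solution has zero data. Put $\Gamma=\diag(1,R^2,R^2)$. If $\eps$ and $\delta_1$ are small, then
\[
\mm(U+U^o)\le\Lambda\ee(U)I+C\delta_1^2t^2\varpi_+^2\Gamma.
\]
We may therefore fix $\delta_1>0$ so that, for all large $R$,
\begin{equation}\label{outer}
S+S^o-\mm(U+U^o)\ge A+\delta_1\varpi_+^3\Gamma.
\end{equation}

Next choose $0\le\beta\in C_0^\infty(\rr^2)$ with $\beta\ge\sup|A|$ on $\{|y|\le1+T\}$. Let $\chi\in C_0^\infty(\{|y|<2\})$ equal one on the unit disc, and set
\[
X(y)=\chi(y/R_0)\Big(\beta*\frac{y\otimes y}{2\pi|y|^2}\Big).
\]
The double divergence of the kernel is the Dirac mass in $\rr^2$. Hence $\nabla\cdot\nabla\cdot X=\beta+O(R_0^{-2})$.

Let $a(t,x_1)\ge0$ be smooth, supported in $\{z>K,\ v>-1\}$, and equal to one on $\{z\ge K_1,\ v\ge0\}$. The matrix field
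\[
S^s=\begin{pmatrix}a\,\nabla\cdot\nabla\cdot X&-\partial_1a\,(\nabla\cdot X)^{T}\\-\partial_1a\,\nabla\cdot X&\partial_1^2a\,X\end{pmatrix}
\]
is divergence-free, so $(0,S^s)$ solves \eqref{lin}. It is supported in $\mathcal K=\supp a\times\{|y|\le2R_0\}$. For large $R_0$, this set contains $\cc\cap\{z\ge K_1\}$.

When $R/R_0$ is large, $\varpi\ge c$ on $\mathcal K$, with $c>0$ independent of $R_0$ and $R$. On $\mathcal K$, the $(1,1)$ entry of $A+S^s+\delta_1\varpi^3\Gamma$ is then at least $\delta_1c^3-CR_0^{-2}$. We fix $R_0$ so that this is positive. The entries of $A+S^s$ do not depend on $R$, so the whole matrix is positive definite on $\mathcal K$ for large $R$.

Outside $\mathcal K$, both terms on the right of \eqref{outer} are nonnegative. At least one is positive definite at each point of
\[
\mathcal O=(\cc\cup\{\varpi>0\})\cap\{0<t<T,\ t\ne t_*\}.
\]
Lemma~\ref{convex} now applies to $(U+U^o,S+S^o+S^s)$. Since $\{\varpi>0\}\subset\{z>K\}$, the resulting solution is confined in the half-space. \qed

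\section{Proof of Theorem~\ref{thm3}}

\subsection*{The lower bound}
Let $0<\tau_0<\frac34c_\gamma/\mf$. Choose $\mu'>\mf$ and $\Lambda>1$ with $\tau_0<\frac34c_\gamma/(\Lambda^2\mu')$. Take the background of Lemma~\ref{back}, normalized by \eqref{back2}. By the definition of $\mf$ and Lemma~\ref{layer}, we may choose $\Sigma$ and $t_*$ so that $\sup\tilde q_z/(3z^2)<\mu'$.

Let $c_2=\Lambda^2(\gamma+1)/(16\pi)$, and solve $\lambda'=4c_2\lambda^2$ with $\lambda(0)=3\mu'$. This solution exists for $\tau<\frac34c_\gamma/(\Lambda^2\mu')$. Set
\[
P(\tau,\omega,z)=e^{-M\tau}\tilde q_z+(1-e^{-M\tau})\lambda(\tau)z^2.
\]
For large $M$ we have $M(\lambda z^2-\tilde q_z)\ge c_2\tilde q_{zz}^2$. The convexity of the square then gives
\begin{equation}\label{super}
P_\tau\ge c_2P_z^2.
\end{equation}

Let $\chi$ be smooth, zero on $[0,1/4]$, and one on $[1/2,\infty)$. With $\tau=\eps L(\tb)$, let $(U^c,S^c)$ be generated by the single potential
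\[
\zeta=\frac{1-e^{-M\tau}}{4\pi}\big(\lambda(\tau)Z_1-Z_2\big),\quad
Z_1=\frac{d^3}{24\tb},\quad Z_2=\chi\Big(\frac r\tb\Big)\frac{\tilde q(\hat x,\sigma)}r.
\]
By \eqref{box}, $\Box Z_1\ge0$. Also $\partial_tZ_1\ge0$, and $Z_2$ is supported in $\{\sigma\ge t_*/2\}$. On a bounded time interval it follows that $\Box\zeta\ge-C\eps B_1$ and $|U^c|^2\le C\eps^2B_2$. There Lemma~\ref{close} applies with $V=U^c$.

For large $t$, the function $\tilde q_z(\hat x,\sigma)$ vanishes wherever $\chi\ne1$. Hence
\begin{gather*}
\Box Z_2=O(\tb^{-3}),\qquad \partial_tZ_2=\frac{\tilde q_z}\tb+O(\tb^{-2}),\\
\partial_tZ_1=\frac{\sigma^2}\tb+O\Big(\frac{d^3}{\tb^2}\Big).
\end{gather*}
Since $1-e^{-M\tau}\le M\eps\log\tb$, we obtain
\[
\Box\zeta\ge\frac{\eps P_\tau(\tau,\hat x,\sigma)}{2\pi\tb^2}-C\eps B_1-C\eps\frac{\log\tb}{\tb}B_2.
\]
Similarly, using \eqref{rad},
\[
|U^a+U^c-V|^2\le CB_1,\qquad V=\frac{P_z(\tau,\hat x,\sigma)}{4\pi\tb}(1,\hat x).
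\]
Now $\Lambda^2\ee(V)=c_2P_z^2/(2\pi\tb^2)$. By \eqref{super}, Lemma~\ref{close} applies for large $t$ as well.

Since $U=O(\eps)$, we have $S>\mm(U)$ in $\cc$ for $t\le e^{\tau_0/\eps}$. Lemma~\ref{convex} gives a fully confined solution on this time interval.

\subsection*{A restriction at late times}
For the upper bound, assume that $\mf>0$, and let $0<\tau_0<\limsup\eps\log T_\eps^{\rm f}$. Put
\[
\ell=\tau_0/\eps,\qquad t_1=e^{\sqrt\ell},\qquad t_2=t_1e^{\ell-1}.
\]
Along a sequence $\eps\to0$ there are fully confined solutions with $T>3t_2$. They satisfy
\begin{equation}\label{small}
|Q(t',\omega,z)|\le Cz^3/\ell,\qquad t_1\le t'\le2t_1,\quad z\ge0.
\end{equation}
Indeed, $Q\ge\eps q\ge-C\eps z^3$. For $z\le2+2t'$, the upper bound follows from Lemma~\ref{path} with $\beta=0$ and $Z=z(1-(\ell-2)^{-1}\log(t/t'))$. For larger $z$, the function $Q$ is constant in $z$.

\begin{lemma}\label{late}
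Let $0\le W\in C_0^\infty(\sph\times(0,\infty))$. There is a time $t'\in[t_1,2t_1]$ such that
\[
\iint WQ_z(t')\,dz\,d\omega\le\frac{4\pi}{(\gamma+1)\ell}\iint z^2W\,dz\,d\omega+O(\ell^{-2}).
\]
\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(\ell^Ct_1^{-1/2})$. Let $W$ be supported in $\{z<z_1\}$, and let $\mathcal A_t=\{x:0\le\sigma\le z_1\}$. For $x\in\mathcal A_t$,
\[
\mathcal G:=\int_{\{1+t-\omega\cdot x\le z_1+1\}}\omega\otimes\omega\,d\omega\ge c\big(t^{-1}\hat x\otimes\hat x+t^{-2}I\big).
\]
Integrating the second bound of Lemma~\ref{apriori} in $\omega$ gives the first of the estimates
\begin{equation}\label{shell}
\int_{t_1}^{t_2}\!\!\int_{\mathcal A_t}S:\mathcal G\,dx\,dt\le C,\qquad
\int_{t_1}^{t_2}\!\!\int_{\mathcal A_t}t^{-3}|U|\,dx\,dt\le Ct_1^{-1/2}.
\end{equation}
The second follows from the first, because \eqref{young} implies $|U|\le C(t^{1/2}\tr S+t^{-1/2})$.

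Let $\lambda=1-\ell^{-1}\log(t/t_1)$, so that $\lambda\ge1/\ell$ on $[t_1,t_2]$. Put
\[
\alpha=-\dot\lambda/\lambda\le1/t,\qquad V(t,\omega,z)=\lambda^{-1}W(\omega,z/\lambda).
\]
Then $V_t=\alpha(zV)_z$. By \eqref{QD} and the definition of $(a_0,b_0)$,
\[
Q_z=a_0\bar\eta+b_0\bar m+\tfrac{\gamma-3}{\gamma+1}D_t.
\]
Therefore $\mathcal J(t)=\iint VQ_z=-\iint V_zQ$ satisfies
\begin{equation}\label{Jdot}
\dot{\mathcal J}=\iint\alpha(zV)_z(a_0\bar\eta+b_0\bar m)-\iint V_z\bar S+\tfrac{\gamma-3}{\gamma+1}\iint\alpha(zV)_zD_t.
\end{equation}

By the third bound of Lemma~\ref{apriori}, there are times $t'\in[t_1,2t_1]$ and $t''\in[t_2/2,t_2]$ at which $t^{-1}\int\sup_{z\le z_1}|D|\,d\omega\le C/t_1$. After an integration by parts in $t$, the same bound shows that the last term of \eqref{Jdot} has a negligible integral over $[t',t'']$.

We write the other two terms as integrals over $\mathcal A_t$. For $x\in\mathcal A_t$ and $\sigma<z\le z_1$, the directions with $1+t-\omega\cdot x=z$ form a circle about $\hat x$ of radius $O(t^{-1/2})$. The mean of a smooth function over this circle differs from its value at $\hat x$ by $O(t^{-1})$. Since $d\omega=r^{-1}dz\,d\varphi$, where $\varphi$ is the angle on the circle, the first term of \eqref{Jdot} equals
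\[
-\int_{\mathcal A_t}\frac{2\pi}r\alpha\sigma V(t,\hat x,\sigma)(a_0\eta+b_0\hat x\cdot m)\,dx+O(\ell^Ct^{-3})\int_{\mathcal A_t}|U|\,dx.
\]

The second term is $\int_{\mathcal A_t}S:\mathcal H\,dx$, where
\[
\mathcal H=-\int_{\sph}V_z(t,\omega,1+t-\omega\cdot x)\,\omega\otimes\omega\,d\omega.
\]
Replacing $\omega$ by $\hat x$ in the second argument of $V_z$ makes an error lying between $\pm C\ell^Ct^{-1/2}\mathcal G$. The mean of $\omega\otimes\omega$ over the circle is
\[
\big(1+O(t^{-1})\big)\hat x\otimes\hat x+\Big(\frac{z-\sigma}r+O(t^{-2})\Big)(I-\hat x\otimes\hat x).
\]
Since $-\int_\sigma^\infty(z-\sigma)V_z\,dz=\int_\sigma^\infty V\,dz\ge0$, we conclude that
\[
\mathcal H\ge\frac{2\pi}rV(t,\hat x,\sigma)\,\hat x\otimes\hat x-C\ell^Ct^{-1/2}\mathcal G.
\]

By \eqref{shell}, the error terms have negligible time integrals. By \eqref{young} and \eqref{Hopt}, the main terms sum to at least
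\begin{multline*}
-\int_{\mathcal A_t}\frac{2\pi}rV\,H(a_0\alpha\sigma,b_0\alpha\sigma)\,dx\\
\ge-\frac{4\pi}{(\gamma+1)\ell^2}\,\frac{1+Ct^{-1}}t\iint z^2W.
\end{multline*}
Here we used $\iint z^2V=\lambda^2\iint z^2W$ and $\alpha\lambda=1/(\ell t)$. Integration over $[t',t'']$ yields
\[
\mathcal J(t')\le\mathcal J(t'')+\frac{4\pi}{(\gamma+1)\ell}\iint z^2W+O(\ell^{-2}).
\]
Since $\lambda(t'')\le2/\ell$, the first bound of Lemma~\ref{apriori} gives $\mathcal J(t'')=O(\ell^{-2})$. Since $\lambda(t')=1+O(\ell^{-1})$, the bound \eqref{small} gives $\mathcal J(t')=\iint WQ_z(t')+O(\ell^{-2})$.
\end{proof}

\subsection*{Duality and the upper bound}
The functions $\partial_z(q+q_\Sigma)/(3z^2)$, with $\Sigma\in\mathcal S$, are continuous on $\sph\times(0,\infty)$ and tend to zero as $z\to0$ and as $z\to\infty$. They form a convex set, disjoint from the open convex set of such functions $\phi$ with $\sup\phi<\mf$.

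By the Hahn--Banach and Riesz theorems, the two sets are separated by a finite measure. This measure is nonnegative, because it is bounded above on the second set. Normalize it to have mass one, and divide it by $3z^2$. Since $\mathcal S$ is a cone, we obtain a measure $W_0\ge0$ with
\begin{equation}\label{dual}
\int3z^2\,dW_0=1,\qquad\int q_z\,dW_0\ge\mf,\qquad\int\partial_zq_\Sigma\,dW_0\ge0\quad(\Sigma\in\mathcal S).
\end{equation}

We now smooth $W_0$. For a rotation $O$ and $0<\lambda\le1$, we have $q_\Sigma(O\omega,\lambda z)=q_{\Sigma'}(\omega,z)$, where
\[
\Sigma'(t,x)=\lambda^3O^T\,\Sigma(\lambda\tb-1,\lambda Ox)\,O
\]
also belongs to $\mathcal S$. The last condition in \eqref{dual} thus survives the push-forward by $(\omega,z)\mapsto(O\omega,\lambda z)$.

Average these push-forwards against a smooth probability density on $SO(3)\times(1/2,1)$ concentrated near $(I,1)$. Given $\delta>0$, we obtain a smooth function $W\ge0$ that satisfies the last condition in \eqref{dual} and
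\[
\iint3z^2W\le1,\qquad\iint z^3|W_z|<\infty,\qquad\iint Wq_z\ge\mf-\delta.
\]
That last condition says that
\[
\mathcal H_W(t,x)=-\int_{\sph}W_z(\omega,1+t-\omega\cdot x)\,\omega\otimes\omega\,d\omega\ge0\quad\text{in }\cc.
\]
By \eqref{QD} and Fubini's theorem, which is justified by \eqref{small}, we have for every $t'\in[t_1,2t_1]$,
\[
-\iint W_zQ(t')=\eps\iint Wq_z+\int_0^{t'}\!\!\int S:\mathcal H_W\,dx\,dt\ge\eps(\mf-\delta).
\]

Choose $\chi\in C_0^\infty((0,\infty))$ with $0\le\chi\le1$ and
\[
\iint z^3\big|\partial_z\big((1-\chi(z))W\big)\big|\le\delta.
\]
This is possible because $z^2W$ and $z^3W_z$ are integrable. Apply Lemma~\ref{late} to $\chi W$, and use \eqref{small} for the remainder. We find that
\[
\eps(\mf-\delta)\le\frac{4\pi}{3(\gamma+1)\ell}+\frac{C\delta}\ell+O(\ell^{-2}),
\]
with $C$ independent of $\delta$. Multiply by $\ell$, let $\eps\to0$, and then let $\delta\to0$. The result is $\tau_0\mf\le\frac34c_\gamma$, which is the upper bound. \qed

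\end{document}
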